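# Positive definite collections of disks with arbitrary spacing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tkachev found how far congruent disks centred at the vertices of a regular polygon may overlap before their Gustafsson–Putinar matrix ceases to be positive definite. The limiting constant is given by the first zero of the Bessel function $J_1$. We show that this constant does not depend on symmetry. It is the sharp bound for arbitrarily spaced centres on a line, and the asymptotically sharp bound on every $C^1$ curve. We also prove that a fixed amount of overlap is allowed for all planar configurations of congruent disks, and we settle Tkachev's monotonicity question.

## 1. Known and new results

For $X=\{a_1,\dots,a_n\}\subset\mathbb C$ and $R>0$ put
$$D_X(z,w)=\prod_{k=1}^n\big((z-a_k)(\bar w-\bar a_k)-R^2\big).$$
The collection of disks $B(a_k,R)$ is *positive* if the matrix $(-D_X(a_i,a_j))$ is positive definite. For $n\ge2$, let $\rho(X)$ be the largest $\rho$ such that it is positive for all $R<\rho$. Let $d(X)$ be the minimal distance between points of $X$, and put
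$$\beta(X)=2\rho(X)/d(X).$$
Write $j_1<j_2<\cdots$ for the positive zeros of $J_1$. Thus $j_1=3.8317059702\ldots$ and $j_1/\pi=1.21966\ldots$

**Previous results.** Gustafsson and Putinar [2, Lemma 3.1] proved that disjoint disks form a positive collection, so $\beta(X)\ge1$.

Tkachev [5, Theorem 1] computed the radius $\rho_n=\rho(X)$ for the set of $n$th roots of unity. He showed that $\rho_2=\sqrt2$, $\rho_3=1$, and that for $n\ge4$ the number $2\rho_n^2-1$ is the smallest zero other than $-1$ of the Jacobi polynomial $P_\nu^{(n-2\nu,-1)}$, where $\nu=\lfloor n/2\rfloor$. He deduced that $n\rho_n\to j_1$, that is,
$$\beta_n:=\rho_n/\sin(\pi/n)\to j_1/\pi .$$
He observed numerically that the even and odd subsequences of $\beta_n$ increase, and left this unproved. His method requires a circulant matrix.

The later paper [3] characterizes non-overlapping by a stronger positivity condition and studies two disks in detail. I know of no earlier uniform improvement of $\beta(X)\ge1$ for arbitrarily spaced centres, even collinear ones.

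**Theorem A.** Every finite collinear set $X$ with at least two points satisfies $\beta(X)>j_1/\pi$. The constant is best possible.

**Theorem B.** Let $\gamma$ be a compact, regular $C^1$ Jordan arc or Jordan curve, of length $\ell$.

1. If $X_\nu\subset\gamma$ are any finite sets with $d(X_\nu)\to0$, then $\liminf\beta(X_\nu)\ge j_1/\pi$.
2. If $X_n$ consists of $n$ points dividing $\gamma$ into arcs of equal length, then $\beta(X_n)\to j_1/\pi$. Equivalently, $n\rho(X_n)\to \ell j_1/(2\pi)$.

Tkachev's asymptotic formula is part 2 for the unit circle.

**Theorem C.** The infimum over all finite $X\subset\mathbb C$ with at least two points satisfies
$$1.0005\le\inf_X\beta(X)\le(2\sqrt3/\pi)^{1/2}=1.05007\ldots$$

**Theorem D.** We have $\beta_n<\beta_{n+2}<j_1/\pi$ for every $n\ge3$.

Theorem C shows that the curve cannot be dropped from Theorem B. Theorem D shows that the passage to the limit cannot be dropped either. We do not determine the exact infimum in Theorem C.

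The main idea is to adjoin two half-planes to a row of disks. The resulting stronger positivity property survives when a gap is widened (§3). This reduces Theorem A to equally spaced centres (§§4–5).

We write $\circ$ for the entrywise product and $\mathbf 1$ for the all-ones matrix. We use Schur's theorem freely: if $A,B\succeq0$ then $A\circ B\succeq0$, and $A\circ B\succ0$ if moreover $A\succ0$ and $B$ has positive diagonal.

## 2. Normalization

This section adapts [5, §3]. Let $R<d(X)$, and put $x=R^2$, $a_{ij}=a_i-a_j$ and $P(z)=\prod(z-a_k)$. Define $H=H(X,R)$ by
$$H_{ij}=\kappa_{ij}\prod_{k\ne i,j}\Big(1-\frac{x}{a_{ik}\bar a_{jk}}\Big),\qquad \kappa_{ii}=\frac1x,\quad \kappa_{ij}=\frac1{|a_{ij}|^2}\ \ (i\ne j).\tag{1}$$
Then $-D_X(a_i,a_j)=x^2P'(a_i)\overline{P'(a_j)}H_{ij}$, so positivity means $H\succ0$. Formula (1) also makes sense for infinite subsets of a line with $d(X)>R$.

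With $e_i(z)=x/(z-a_i)$, partial fractions give
$$\frac{D_X(z,w)}{P(z)\overline{P(w)}}=1-\sum_{i,j}H_{ij}e_i(z)\overline{e_j(w)}.\tag{2}$$
Comparing coefficients of $1/\bar w$ at infinity gives $x\sum_jH_{ij}=1$.

**Lemma 1.** If $R<R'<d(X)$ and $H(X,R')\succeq0$, then
$$H(X,R)\succeq(1-R^2/R'^2)\operatorname{diag}H(X,R).$$

*Proof.* The matrix
$$\Lambda_{ij}=\sum_{k\ne i,j}\sum_{m\ge1}\frac{R'^{2m}-R^{2m}}{m(a_{ik}\bar a_{jk})^m}$$
is a sum of positive semidefinite rank-one matrices. Hence $N=H(X,R')\circ(e^{\Lambda_{ij}})\succeq0$. By (1), $H(X,R)=N+(R'^2/R^2-1)\operatorname{diag}N$, which gives the claim. ∎

In particular, for $R<d(X)$ positivity is equivalent to $R<\rho(X)$.

## 3. Half-planes and the widening of a gap

A *Hermitian polynomial of order $m$* is a function $F(z,w)=\sum_{i,j=0}^mF_{ij}z^i\bar w^j$ with $(F_{ij})$ Hermitian. Orders add under multiplication. Call $F$ *Lorentzian* if $(F_{ij})$ has signature $(1,m)$, that is, one positive and $m$ negative eigenvalues. For real $l,r$, the order-one polynomials
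$$\lambda_l=z+\bar w-2l,\qquad \mu_r=2r-z-\bar w$$
represent the half-planes $\operatorname{Re}z<l$ and $\operatorname{Re}z>r$. Let $\mathcal P_m$ denote the polynomials of degree at most $m$.

**Lemma 2.** Let $X$ be a finite subset of the real interval $(l,r)$. Then $\lambda_lD_X\mu_r$ is Lorentzian if and only if the matrix
$$S_{ij}=(a_i+a_j-2l)(2r-a_i-a_j)H_{ij}-\tfrac12$$
is positive definite. In that case $\lambda_lD_X$ and $D_X\mu_r$ are Lorentzian, and $H\succ0$.

*Proof.* Put $s=\sum e_i$ and $K_m=\sum(a_i+a_j)^mH_{ij}e_i(z)\overline{e_j(w)}$. From $ze_i=x+a_ie_i$ and $x\sum_jH_{ij}=1$ we get
$$(z+\bar w)K_0=K_1+s(z)+\overline{s(w)},$$
$$(z+\bar w)^2K_0=K_2+z\overline{s(w)}+s(z)\bar w+f(z)+\overline{f(w)},$$
where $f\in\operatorname{span}(1,e_1,\dots,e_n)$.

Translate so that $l=-r$. With $g=2r^2-z^2+f$ we obtain
$$\lambda_l\mu_r(1-K_0)=g(z)+\overline{g(w)}-2\Big(z-\frac{s(z)}2\Big)\overline{\Big(w-\frac{s(w)}2\Big)}-\sum S_{ij}e_i(z)\overline{e_j(w)}.$$
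The functions $1,g,z-s/2,e_1,\dots,e_n$, multiplied by $P$, form a basis of $\mathcal P_{n+2}$. The pair $1,g$ contributes signature $(1,1)$. In view of (2), this proves the first assertion.

If instead we translate so that $l=0$, then
$$\lambda_0(1-K_0)=(z-s(z))+\overline{(w-s(w))}-K_1.$$
So $\lambda_lD_X$ is Lorentzian exactly when $((a_i+a_j-2l)H_{ij})\succ0$. The symmetric statement holds for $D_X\mu_r$. The remaining assertions follow by multiplying $S+\frac12\mathbf 1$ entrywise by one or both of the positive definite Cauchy matrices $(1/(a_i+a_j-2l))$ and $(1/(2r-a_i-a_j))$. ∎

**Lemma 3.** Let $F,G$ be Lorentzian of orders $m,n\ge1$, with $F_{mm}\ge0$ and $G_{nn}\ge0$. Suppose that $FG$, $F\mu_h$ and $\lambda_hG$ are Lorentzian for some real $h$. Then $F(z,w)G(z-t,w-t)$ is Lorentzian for every $t\ge0$.

*Proof.* We may take $h=0$. Give $\mathcal P_m$ the Hermitian form $[f,g]_F=g^*(F_{ij})^{-1}f$, identifying polynomials with their coefficient vectors. It has signature $(1,m)$, and $[f,F(\cdot,w)]_F=f(w)$. Do the same for $G$.

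The product form $[\cdot,\cdot]$ on $\mathcal P_m\otimes\mathcal P_n$, viewed as a space of polynomials in $z_1,z_2$, has signature $(1+mn,m+n)$. The polynomials vanishing on the diagonal form the $mn$-dimensional subspace
$$\mathcal N=(z_1-z_2)\,\mathcal P_{m-1}\otimes\mathcal P_{n-1}.$$
For distinct $w_0,\dots,w_{m+n}$, the vectors $F(\cdot,w_i)\otimes G(\cdot,w_i)$ form a basis of $\mathcal N^\perp$. Their Gram matrix consists of the values of $FG$ at these points, so it has the signature of $FG$. Now $\mathcal N$ is nondegenerate exactly when $\mathcal N^\perp$ is, and then their signatures add. Thus, for any two Lorentzian polynomials,
$$FG\text{ is Lorentzian}\iff[\cdot,\cdot]\text{ is positive definite on }\mathcal N.\tag{3}$$

On $\mathcal P_{m-1}$ define Hermitian forms $E_F(f)=[f,f]_F$ and $V_F(f)=\operatorname{Re}[zf,f]_F$, and similarly for $G$. The space $\mathcal P_{m-1}$ is the orthogonal complement of the last column $k$ of $(F_{ij})$, and $[k,k]_F=F_{mm}\ge0$. Since the orthogonal complement of a positive vector is negative definite, $\mathcal P_{m-1}$ contains no positive vector. So $E_F\preceq0$, and likewise $E_G\preceq0$.

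For $\mu_0$ we have $[1,1]=[z,z]=0$ and $[1,z]=-1$. For $\lambda_0$ the sign is reversed. Applying (3) to $F\mu_0$ and $\lambda_0G$ therefore gives $V_F\succ0$ and $V_G\prec0$.

Apply (3) to $F$ and the translate of $G$, and substitute $z_2+t$ for $z_2$. We must show that
$$q_t(\phi)=[(z_1-z_2-t)\phi,(z_1-z_2-t)\phi]$$
is positive definite on $\mathcal P_{m-1}\otimes\mathcal P_{n-1}$. But
$$q_t=q_0+2t\,(-V_F\otimes E_G+E_F\otimes V_G)+t^2E_F\otimes E_G\succeq q_0\succ0.\qquad∎$$

## 4. The integer lattice

Let $0<R<1$. For $k\ge0$ put $\delta_k=(\sqrt{k^2+4x}-k)/2$. Since $l(l-k)-x=(l+\delta_k)(l-k-\delta_k)$, Euler's sine product gives
$$H(\mathbb Z,R)_{ij}=h_{i-j},\qquad h_{\pm k}=\frac{\sin^2\pi\delta_k}{\pi^2x^2}.\tag{4}$$

Averaging a plane wave over the unit sphere gives the classical identity
$$\int_0^1J_0\big(b\sqrt{1-y^2}\big)\cos ay\,dy=\frac{\sin\sqrt{a^2+b^2}}{\sqrt{a^2+b^2}}.$$
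Multiply by $b$, integrate over $0\le b\le2\pi R$, and take $a=\pi k$. With $\mathcal J(t)=2J_1(t)/t$, the result is
$$h_k=\frac{(-1)^k}{x}\int_0^1\mathcal J\big(2\pi R\sqrt{1-y^2}\big)\cos\pi ky\,dy.\tag{5}$$

Put $R_*=j_1/(2\pi)$. For $R$ slightly larger than $R_*$, the Toeplitz symbol in (5) is negative near $y=0$. Hence:

(∗) *For $R$ slightly larger than $R_*$, some finite principal submatrix of $H(\mathbb Z,R)$ has a negative eigenvalue.*

For the rest of §4 and in §5 we take $R=R_*$, so $x=0.37189866\ldots$ The product formula for $J_1$ gives
$$\Phi(y):=\frac{\mathcal J(j_1\sqrt{1-y^2})}{x\sin^2(\pi y/2)}=\frac{y^2}{x\sin^2(\pi y/2)}\prod_{l\ge2}\Big(1-\frac{j_1^2}{j_l^2}+\frac{j_1^2}{j_l^2}y^2\Big).$$
So $\Phi$ is an even power series with nonnegative coefficients, convergent for $|y|<2$. Define
$$U_k[G]=(-1)^k\int_0^1G(y)\cos\pi ky\,dy,\qquad u_k=U_k[\Phi].$$
Then $u_{-k}=u_k$, and by (5)
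$$u_{k-1}+2u_k+u_{k+1}=4h_k.\tag{6}$$

**Lemma 4.** Put $\Delta_k=u_k-2u_{k+1}+u_{k+2}$ and $\alpha=\Delta_0$.

1. $(u_0,\dots,u_5)=(0.940,\,0.357,\,0.162,\,0.088,\,0.054,\,0.036)$, each entry with error at most $0.001$. In particular $\alpha\ge0.384$.
2. $\Delta_k\ge0$ for all $k\ge0$.
3. For $k\ge1$, the sequence $ku_k$ decreases and $k^2u_k$ increases to $1$.
4. $\sum_{k\ge2}ku_k^2\le0.3\,\alpha$.

*Proof.* Let $G$ be $\Phi$ or one of its even-order derivatives, and let $k\ge1$. Integration by parts gives
$$U_k[G]=\frac{G'(1)-U_k[G'']}{(\pi k)^2}.$$
This is nonnegative, because $|U_k[G'']|\le\int_0^1G''=G'(1)$. Iterating, we find constants $A_1,A_2,A_3$ such that
$$u_k=A_1k^{-2}-A_2k^{-4}+\varepsilon_k,\qquad 0\le\varepsilon_k\le A_3k^{-6}\qquad(k\ge1),\tag{7}$$
and $\varepsilon_k=A_3k^{-6}+O(k^{-8})$. On the other hand, (4) gives
$$h_k=k^{-2}-\big(2x+\tfrac13\pi^2x^2\big)k^{-4}+\big(5x^2+\tfrac43\pi^2x^3+\tfrac2{45}\pi^4x^4\big)k^{-6}+O(k^{-8}).$$
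Comparing coefficients in (6) yields $A_1=1$ and
$$A_2=\tfrac32+2x+\tfrac13\pi^2x^2=2.6988\ldots,$$
$$A_3=5A_2-\tfrac52+5x^2+\tfrac43\pi^2x^3+\tfrac2{45}\pi^4x^4=12.445\ldots$$

*Part 1.* By (7), $0.03568\le u_5\le0.03648$. By (4), with errors below $10^{-6}$,
$$(h_0,\dots,h_4)=(0.648757,\ 0.454266,\ 0.192415,\ 0.098062,\ 0.058146).$$
By (6), the sums $u_k+u_{k+1}$ for $k=0,\dots,4$ are, with errors below $3\cdot10^{-5}$,
$$1.29751,\quad0.51955,\quad0.25011,\quad0.14214,\quad0.09045.$$
Successive subtraction, starting from $u_5$, gives the stated values.

*Part 2.* For $k\le3$ use part 1. Put $f(t)=t^{-2}-A_2t^{-4}$. For $t\ge4$ we have $f''(t)\ge2t^{-4}$. By (7) and the convexity of $t^{-4}$, for $k\ge5$,
$$\Delta_{k-1}\ge2k^{-4}-2A_3k^{-6}>0.$$

*Part 3.* Part 1 handles the steps from $k$ to $k+1$ with $k\le3$. For $t\ge4$ we have $-(tf)'\ge0.49\,t^{-2}$. Hence for $k\ge4$,
$$ku_k-(k+1)u_{k+1}\ge\frac{0.49}{k(k+1)}-\frac{A_3}{k^5}>0,$$
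$$(k+1)^2u_{k+1}-k^2u_k\ge A_2\Big(\frac1{k^2}-\frac1{(k+1)^2}\Big)-\frac{A_3}{k^4}\ge\frac{5.76A_2-A_3}{k^4}>0.$$

*Part 4.* The sum is at most
$$2(0.163)^2+3(0.089)^2+4(0.055)^2+\sum_{k\ge5}k^{-3}<0.114<0.3\,\alpha.\qquad∎$$

## 5. Proof of the inequality in Theorem A

**Proposition 5.** Let $R=R_*$, $X=\{0,\dots,n-1\}$, $l=-\frac12$ and $r=n-\frac12$. Then the matrix $S$ of Lemma 2 is positive definite.

*Proof.* For $n=1$, $S=1/x-1/2>0$. For $n=2$, the diagonal entries are $3/x-7/2$ and the off-diagonal entries are $7/2$, so it suffices that $x<3/7$.

Let $n\ge3$. Put
$$\psi(s)=s(2n-s),\qquad T_{ij}=4\psi(i+j+1)h_{i-j}-2,$$
$$\Gamma_{ij}=\prod_{k\in\mathbb Z\setminus X}\Big(1-\frac{x}{(i-k)(j-k)}\Big)^{-1}.$$
Expansion in geometric series shows that each factor of $\Gamma$ is positive semidefinite and that $\Gamma\succeq\mathbf 1$. Since $H_{ij}=h_{i-j}\Gamma_{ij}$,
$$4S=\Gamma\circ T+2(\Gamma-\mathbf 1)\succeq\Gamma\circ T.\tag{8}$$
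We bound $T$ below by two $2\times2$ corner blocks, and then show that $\Gamma$ makes these blocks positive.

*Step 1: a decomposition into squares.* For $c\in\mathbb R^n$ put $c_{-1}=c_n=0$ and $v_p=c_{p-1}+c_p$ for $0\le p\le n$. Let $M_{pq}=\psi(p+q)u_{p-q}$. From (6) and $\psi(s-1)+\psi(s+1)=2\psi(s)-2$ we obtain
$$c^{\mathsf T}Tc=v^{\mathsf T}Mv-\tfrac12\Big(\sum v_p\Big)^2+2\sum u_{i-j}c_ic_j.\tag{9}$$

Every real symmetric matrix satisfies the following telescoping identity, a discrete form of the argument behind Pólya's convexity criterion:
$$v^{\mathsf T}Mv=\sum_{p\le q}\sigma_{pq}(v_p+\dots+v_q)^2,\qquad \sigma_{pq}=M_{pq}-M_{p-1,q}-M_{p,q+1}+M_{p-1,q+1}.$$
Here entries with an index out of range are zero.

Apply this first to the matrix $(u_{i-j})$. All the coefficients are nonnegative by Lemma 4. Keeping only those with $p=q$, we get for $c\ne0$
$$2\sum u_{i-j}c_ic_j>1.16\,(c_0^2+c_{n-1}^2)+0.76\sum_{i=1}^{n-2}c_i^2.\tag{10}$$

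For $M$ itself,
$$\sigma_{pq}=\psi(p+q)\Delta_{q-p}+2u_{q-p+1}\ge0\qquad(1\le p\le q\le n-1).$$
Put $\omega_q=M_{0q}=q(2n-q)u_q$, which decreases for $1\le q\le n$. Then
$$\sigma_{00}=-\omega_1,\qquad\sigma_{0q}=\omega_q-\omega_{q+1}\ge0\ \ (1\le q<n),\qquad\sigma_{0n}=\omega_n=n^2u_n\in[\tfrac12,1].$$
The remaining coefficients are given by the symmetry $\sigma_{pq}=\sigma_{n-q,n-p}$.

The term with $\sigma_{0n}$ absorbs the negative square in (9). For $1\le q<n$ split $\sigma_{qq}=\tau_q+\tau_{n-q}$, where
$$\tau_q=\frac{n-q}{n}\big(4q(n-q)\alpha+2u_1\big).$$
Let $\tilde c$ be $c$ in reverse order. By (9) and (10), $c^{\mathsf T}Tc>\mathcal E(c)+\mathcal E(\tilde c)$ for $c\neq0$, where
$$\mathcal E(c)=-\omega_1v_0^2+\tau_1v_1^2+1.16\,c_0^2+0.38\,c_1^2+\mathcal R,$$
$$\mathcal R=\sum_{q=1}^{n-1}\sigma_{0q}(v_0+\dots+v_q)^2+\sum_{q=2}^{n-1}\tau_qv_q^2.$$

*Step 2: reduction to two variables.* Put $W=\omega_1-\omega_n=\sum_{q=1}^{n-1}\sigma_{0q}$. Then
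$$W(v_0+v_1)=\sum_{q=1}^{n-1}\sigma_{0q}(v_0+\dots+v_q)-\sum_{q=2}^{n-1}(\omega_q-\omega_n)v_q.$$
By Cauchy–Schwarz,
$$\mathcal R\ge\frac{W^2}{W+Z}(v_0+v_1)^2,\qquad Z=\sum_{q=2}^{n-1}\frac{(\omega_q-\omega_n)^2}{\tau_q}.$$
Since $\omega_n\ge q^2u_q$, we have $0\le\omega_q-\omega_n\le2q(n-q)u_q$. Therefore
$$Z\le\frac n\alpha\sum_{q\ge2}qu_q^2\le0.3\,n.$$
Also $W\ge0.356(2n-1)-1$. Writing $m=n-3$, we find
$$\frac{W^2}{W+Z}\ge1.4\,W-0.49\,(W+Z)\ge0.26+0.5\,m,$$
$$\tau_1\ge4\alpha(n-2)+2u_1\ge2.24+1.5\,m,\qquad\omega_1\le1.8+0.72\,m.$$
Substituting $v_0=c_0$ and $v_1=c_0+c_1$, we see that $\mathcal E(c)$ is at least the quadratic form in $(c_0,c_1)$ with matrix
$$B=\begin{pmatrix}2.64&2.76\\2.76&2.88\end{pmatrix}+m\begin{pmatrix}2.78&2.5\\2.5&2\end{pmatrix}.\tag{11}$$
Extend $B$ by zeros to an $n\times n$ matrix, and let $\tilde B$ be its mirror image in the opposite corner. We have shown that $T\succ B+\tilde B$.

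*Step 3: the effect of $\Gamma$.* Each factor of $\Gamma$ contributes at most $1$ to the ratio below. Keeping only the factor $k=-1$ gives
$$\frac{\Gamma_{01}^2}{\Gamma_{00}\Gamma_{11}}\le\frac{(1-x)(1-x/4)}{(1-x/2)^2}<0.86.$$
In each matrix in (11), the product of the diagonal entries exceeds $0.88$ times the square of the off-diagonal entry. Hence $\Gamma\circ B\succeq0$, and by symmetry $\Gamma\circ\tilde B\succeq0$. It follows that
$$\Gamma\circ T\succeq\Gamma\circ(T-B-\tilde B)\succ0,$$
and (8) finishes the proof. ∎

Now let $X=\{a_1<\dots<a_n\}\subset\mathbb R$ have all gaps at least $1$. We claim that, with $R=R_*$,
$$\lambda_{a_1-1/2}\,D_X\,\mu_{a_n+1/2}\quad\text{is Lorentzian.}$$
We use induction on $n$ and, for fixed $n$, on the number of gaps larger than $1$. If there is no such gap, the claim follows from Proposition 5 and Lemma 2.

Otherwise, let $a_{m+1}-a_m=1+t$ with $t>0$. Put
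$$Y=\{a_1,\dots,a_m\},\qquad Y'=\{a_{m+1}-t,\dots,a_n-t\},$$
$$F=\lambda_{a_1-1/2}D_Y,\qquad G=D_{Y'}\,\mu_{a_n-t+1/2},\qquad h=a_m+\tfrac12.$$
The induction hypotheses for $Y$, $Y'$ and $Y\cup Y'$ say that $F\mu_h$, $\lambda_hG$ and $FG$ are Lorentzian. By Lemma 2, so are $F$ and $G$. Their highest diagonal coefficients are zero. Lemma 3 now gives the claim for $X$.

By Lemma 2, $H(X,R_*)\succ0$. After scaling, this is the inequality $\beta(X)>j_1/\pi$. Sharpness is Theorem B(2) for a segment, proved next. ∎

## 6. Proof of Theorem B

Rescale each $X_\nu$ to have minimal distance $1$. Since $\gamma$ is a bi-Lipschitz image of an interval or a circle, a disk of radius $t\ge1$ contains at most $Ct$ of the rescaled points. Here and below, $C$ is independent of $\nu$. Consequently
$$\sum_{k:\,|a_{ik}|\ge t}|a_{ik}|^{-2}\le C/t\qquad(t\ge1).\tag{12}$$
By (1) and Cauchy–Schwarz, $|H_{ij}|\le C|a_{ij}|^{-2}$ for $i\ne j$ and $R<1$.

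Translate a chosen point of each $X_\nu$ to the origin. A subsequence then converges locally to a set $X_\infty$ with mutual distances at least $1$. This set lies on a line, because the tangent of $\gamma$ is uniformly continuous. By (12), the products in (1) have uniformly small tails. So entries of $H(X_\nu,R)$ indexed by convergent points converge to the corresponding entries of $H(X_\infty,R)$.

*Part 1.* Fix $R<R_*$. By §5 and Lemma 1, every finite collinear set $Y$ with mutual distances at least $1$ satisfies
$$H(Y,R)\succeq\varepsilon I,\qquad\varepsilon=\Big(1-\frac{R^2}{R_*^2}\Big)\frac1{R^2}\prod_{k\ge1}\Big(1-\frac{R^2}{k^2}\Big)^2>0.$$
By exhaustion, the same bound holds for all finite principal submatrices of $H(X_\infty,R)$.

Fix $L>1$. For large $\nu$, every principal submatrix of $H(X_\nu,R)$ indexed by the points in a square of side $L$ is $\succeq\frac\varepsilon2I$. Otherwise, since these submatrices have bounded size, a local limit would contradict the preceding bound.

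Integrate this inequality over all translates of the square $[0,L]^2$ and divide by $L^2$. This gives
$$\big(H_{ij}\,\theta(a_{ij})\big)\succeq\tfrac\varepsilon2I,\qquad\theta(z)=\Big(1-\frac{|\operatorname{Re}z|}L\Big)_+\Big(1-\frac{|\operatorname{Im}z|}L\Big)_+.$$
The norm of the difference between this matrix and $H$ is at most
$$C\max_i\sum_{j\ne i}|a_{ij}|^{-2}\min(1,2|a_{ij}|/L)=O(L^{-1/2}),$$
as one sees by splitting the sum at $|a_{ij}|=\sqrt L$ and using (12). Choosing $L$ large, we get $H(X_\nu,R)\succ0$ for all large $\nu$. Since $R<R_*$ was arbitrary, part 1 follows.

*Part 2.* Before rescaling, $n\,d(X_n)\to\ell$. The local limit near an interior point of $\gamma$ is therefore an isometric copy of $\mathbb Z$. By (∗), for each $R$ slightly larger than $R_*$, the rescaled collection fails to be positive for large $n$. Thus $\limsup\beta(X_n)\le2R_*=j_1/\pi$, and part 1 gives the matching lower bound. ∎

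## 7. Proof of Theorem C

**Upper bound.** Comparing coefficients of $z^{-2}\bar w^{-2}$ in (2) gives
$$x^2\sum H_{ij}a_i\bar a_j=x\sum|a_k|^2-\binom n2x^2.$$
Hence $\rho(X)^2\le\binom n2^{-1}\sum|a_k|^2$. Take the points of the triangular lattice with minimal distance $1$ in the disk $|z|\le t$. As $t\to\infty$, $n\sim2\pi t^2/\sqrt3$ and $\sum|a_k|^2\sim nt^2/2$. So $\limsup\rho(X)^2\le\sqrt3/(2\pi)$, as required.

**Lower bound.** Normalize $d(X)=2$, so that $\beta(X)=\rho(X)$. For $0<r<2$, let $L(r)$ be the entrywise logarithm of $H(X,r)$, using the principal logarithm of each factor in (1).

It suffices to show that $L(1.0005)$ is positive definite on the hyperplane $\sum c_i=0$. Indeed, then $L+t\mathbf 1\succ0$ for large $t$, and its entrywise exponential $e^tH$ is positive definite.

Fix $c$ with $\sum c_i=0$ and $\|c\|=1$, and put $f(z)=\sum c_i/(z-a_i)$. Its Laurent coefficients at $a_k$ are
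$$f_{k,-1}=c_k,\qquad f_{k,l}=-\sum_{i\ne k}c_ia_{ik}^{-l-1}\quad(l\ge0).$$
Put $b_l=\sum_k|f_{k,l}|^2$ and $m(r)=\sum_{l\ge-1}b_lr^{2l}$. Thus $m(r)$ is the sum of the means of $|f|^2$ over the circles $|z-a_k|=r$. Expanding the logarithms gives
$$\mathcal L(r):=\sum L_{ij}(r)c_i\bar c_j=-\sum_{i\ne j}c_i\bar c_j\log|a_{ij}|^2-\log r^2-\sum_{l\ge0}\frac{b_lr^{2l+2}}{l+1}.$$
In particular $\mathcal L'(r)=-2r\,m(r)$.

Let $\Omega_r$ be the complement of the disks of radius $r$. For $r\le1$,
$$\mathcal L(r)=\frac1\pi\int_{\Omega_r}|f|^2\,dA.\tag{13}$$
This is a version of the interior exponential transform of Gustafsson and Putinar [1, 2]. To verify it, note that both sides have the same derivative. Their difference tends to $0$ as $r\to0$, by Green's formula applied to $|f|^2=\bar\partial\big(f\sum\bar c_j\log|z-a_j|^2\big)$.

Green's formula also gives the area-theorem inequality
$$0\le\frac1\pi\int_{\Omega_1}|f'|^2\,dA=1-\sum_{l\ge1}lb_l.$$
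By subharmonicity, $\sum_{i\ne k}|a_{ik}|^{-4}\le\frac1\pi\int_{|z|>1}|z|^{-4}dA=1$. Schur's test then gives $\sqrt{b_l}\le2^{3-l}$ for $l\ge3$. So for $1\le r\le1.002$,
$$\sum_{l\ge1}\sqrt{b_l}\,r^l\le r^6\Big(\sum_{l=1}^6\frac1l\Big)^{1/2}+\sum_{l\ge7}2^{3-l}r^l\le\frac{1.72}r.$$
By the inequalities of Minkowski and Cauchy–Schwarz,
$$\sum_k\max_{|z-a_k|=r}|f|^2\le\big(2.72/r+\sqrt{b_0}\big)^2\le8.4\,m(r).\tag{14}$$

For these $r$, at most six other centres lie within distance $2r$ of $a_k$. Indeed, any two of them subtend at $a_k$ an angle with cosine at most $r^2-\frac12<\cos(2\pi/7)$. So the circle $|z-a_k|=r$ lies in the Voronoi cell of $a_k$, except for at most six arcs. Each arc has angle at most $2\arccos(1/r)\le2\sqrt{r^2-1}$.

The parts of the circles inside the cells lie in $\Omega_1$, and the cells have disjoint interiors. Put $s=r^2-1$ and $s_1=1/289$. Since $12\cdot8.4/(2\pi)<17$, (13) and (14) give
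$$\mathcal L(1)\ge\int_0^{s_1}(1-17\sqrt s)\,m\,ds.$$
With $s_0=1.0005^2-1$, it follows that
$$\mathcal L(1.0005)\ge\int_0^{s_1}\big(\chi_{\{s>s_0\}}-17\sqrt s\big)\,m\,ds.$$
The bracket is nonpositive before $s_0$ and nonnegative after it. The function $(1+s)m$ is positive and nondecreasing; let $m_0$ be its value at $s_0$. Then
$$\mathcal L(1.0005)\ge m_0\int_0^{s_1}\frac{\chi_{\{s>s_0\}}-17\sqrt s}{1+s}\,ds\ge m_0\Big(\frac{s_1-s_0}{1+s_1}-\frac23s_1\Big)>0.\qquad∎$$

## 8. Proof of Theorem D

Tkachev's theorem gives, to four decimals,
$$(\beta_3,\dots,\beta_9)=(1.1547,\ 1.1547,\ 1.2030,\ 1.1917,\ 1.2117,\ 1.2041,\ 1.2150).$$
By induction, it suffices to prove $\beta_{n+2}>\beta_n$ when $n\ge8$ and $\beta_n\ge1.204$.

Write $\rho_n=\sin\phi_n$, $\nu=\lfloor n/2\rfloor$ and $\epsilon=n-2\nu$. The polynomial $P_\nu^{(\epsilon,-1)}(-z)$ is a constant multiple of $(1-z)P_{\nu-1}^{(1,\epsilon)}(z)$. So $\phi_n$ is the first positive zero of
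$$y_n(\phi)=(\sin\phi)^{3/2}(\cos\phi)^{\epsilon+1/2}P_{\nu-1}^{(1,\epsilon)}(\cos2\phi).$$
By [4, (4.24.2)],
$$y_n''+\big(n^2-3\csc^22\phi+(1-\epsilon)\sec^2\phi\big)y_n=0.$$
Sturm's comparison theorem applies from the singular endpoint $0$, since the Wronskians of the solutions considered vanish there. It gives $\phi_{n+2}<\phi_n$. From the values for $n=8,9$ we get $2\phi_n<0.96$ for all $n\ge8$.

For real $t\ge n$, put $u=\pi/t$ and $\phi=\phi(t)=\arcsin(\beta_n\sin u)$. Then $\beta_nu\le\phi\le\phi_n$. For $t=n$ and $t=n+2$, the function $Y_t(s)=y_t(s\phi(t))$ satisfies $Y_t''+W_tY_t=0$ on $(0,1]$, where
$$W_t(s)=\phi^2\big(t^2-3\csc^2(2s\phi)+(1-\epsilon)\sec^2(s\phi)\big).$$
Regarding $t$ as a function of $\phi$ and differentiating, we get
$$\frac1{2\phi}\frac{dW_t(s)}{d\phi}\ge t^2\Big(1-\frac{\phi\cot\phi}{u\cot u}\Big)-g(2s\phi),\qquad g(\theta)=\frac{3(1-\theta\cot\theta)}{\sin^2\theta}.$$
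The series $1-\theta\cot\theta=\theta^2/3+\cdots$ has nonnegative coefficients. Hence $g$ increases, and $g(2s\phi)\le g(0.96)<1.47$. For the same reason, the first term is at least
$$t^2(\phi^2-u^2)/3\ge\pi^2(\beta_n^2-1)/3>1.47.$$

Since $\phi(t)$ decreases, $W_{n+2}<W_n$. As $Y_n$ has no zero in $(0,1)$, Sturm's theorem shows that $Y_{n+2}$ has none in $(0,1]$. Thus $\phi_{n+2}>\phi(n+2)$, which says $\beta_{n+2}>\beta_n$. The upper bound follows from $\beta_n\to j_1/\pi$. ∎

## References

1. B. Gustafsson and M. Putinar, *An exponential transform and regularity of free boundaries in two dimensions*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 26 (1998), 507–543.
2. B. Gustafsson and M. Putinar, *Linear analysis of quadrature domains. IV*, in: Quadrature Domains and Their Applications, Oper. Theory Adv. Appl. 156, Birkhäuser, 2005.
3. B. Gustafsson and M. Putinar, *Quadrature domains packing*, arXiv:2411.14124.
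4. G. Szegő, *Orthogonal Polynomials*, 4th ed., Amer. Math. Soc., 1975.
5. V. Tkachev, *Positive definite collections of disks*, Indiana Univ. Math. J. 55 (2006); arXiv:0709.4460.
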